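\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{{\mathrm{loc}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the differentiability of the pressure in Brenier's one-dimensional least action problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brenier's least action principle describes an incompressible fluid by a probability measure on paths, and the pressure is the multiplier of the incompressibility constraint. The pressure is known to have bounded variation in space, and it has been conjectured that one more derivative can be gained. We show that in one space dimension the gain is positive but only fractional. For all data, the pressure gradient has $1/9$ of a derivative in $L^1$, locally in time. For some data it has no more than $1/2$. The main step is a compensation identity for the Stieltjes transform of the velocity distribution, which extends the second variation inequality from the trajectories of the fluid to the whole phase space.
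\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$, and let $\gamma$ be a probability measure on $\T^d\times\T^d$ whose two marginals are the Lebesgue measure. Brenier's least action problem \cite{Bre89} consists in minimizing
\begin{align*}
\A(\eta)=\frac12\,\E\int_0^1|\dot\omega_t|^2\,dt
\end{align*}
among probability measures $\eta$ on paths $\omega\colon[0,1]\to\T^d$ such that
\begin{align}\label{eq:constraints}
(\omega_0,\omega_1)\text{ has law }\gamma,\qquad \omega_t\text{ is uniformly distributed for all }t.
\end{align}
Here $\E$ denotes expectation under $\eta$. This is the convex relaxation of Arnold's problem of shortest paths among volume-preserving maps. Minimizers exist and need not be unique, but they all have the same pressure $p$ \cite{Bre93}. It is determined, up to a function of time, by
\begin{align}\label{eq:pressure}
\langle\nabla p,\phi\rangle=\E\int_0^1\dot\omega_t\cdot\frac{d}{dt}\phi(t,\omega_t)\,dt
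\qquad\forall\phi\in C_c^\infty((0,1)\times\T^d;\R^d).
\end{align}

The pressure has some regularity regardless of the data. Brenier proved that $\nabla p$ is a locally finite measure \cite{Bre99}, and Ambrosio and Figalli improved this to $p\in L^2_\loc((0,1);BV(\T^d))$ \cite{AF08}. In \cite{Bre13}, Brenier gave an example, depending on one space variable, where $p$ is Lipschitz but not $C^1$. He conjectured that $p$ is always semiconcave, or at least that its second space derivatives are measures. The optimal regularity is recorded as an open question in \cite{Bar19,CL25}. To our knowledge no estimate beyond one derivative is available, in any dimension. In the related problem of mean field games with a density constraint, the known estimates also stop at one derivative \cite{LS19}.

We consider the case $d=1$. It is not trivial, because paths may cross. It corresponds to three-dimensional data which rearrange a single coordinate, and it was studied in \cite{Bre89,BFS09,Bre13}. We write $p_x=\partial_xp$.

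\begin{theorem}\label{t:main}
Let $d=1$.
\begin{itemize}
\item For every $\gamma$ and every interval $I\subset\subset(0,1)$, we have $p_x\in L^1(I\times\T)$ and
\begin{align}\label{eq:besov}
\int_I\int_\T|p_x(t,x+h)-p_x(t,x)|\,dx\,dt\leq C|h|^{1/9}\qquad\forall h\in\R,
\end{align}
where $C$ depends only on $I$.
\item There is a $\gamma$ whose pressure is $C^1$ and independent of time, and for which \eqref{eq:besov} fails if $1/9$ is replaced by any exponent larger than $1/2$. In particular, $p_{xx}$ is not a measure.
\end{itemize}
\end{theorem}

\begin{remark}
The number of derivatives that the pressure is guaranteed to have in $L^1$ therefore lies between $10/9$ and $3/2$. We do not determine its exact value. The example extends to every dimension by keeping the other coordinates at rest, but our proof of \eqref{eq:besov} is specific to $d=1$.
\end{remark}

The estimate \eqref{eq:besov} is deduced from an inequality in phase space. Fix a minimizer, let $f(t,x,\cdot)$ be the law of $\dot\omega_t$ given $\omega_t=x$, and set
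\begin{align*}
\overline\varphi(t,x)=\int\varphi(v)\,f(t,x,dv),\qquad
\theta=\overline{v^2},\qquad
U_K=\int\frac{K^2}{K^2+v^2}\,f(dv).
\end{align*}
We do not know that velocities are bounded, so we need a cut-off. Fix a smooth $\beta\colon[0,1]\to[0,1]$ with $\beta=0$ on $[0,2/3]$ and $\beta=1$ on $[5/6,1]$, and let $\chi_R=\beta(U_R)$. For functions of $(t,x,c)\in(0,1)\times\T\times\R$, we denote by
\begin{align*}
D=\partial_t+c\,\partial_x-p_x\,\partial_c
\end{align*}
the derivative along Newton's equation.

\begin{theorem}\label{t:stab}
Let $d=1$, $R\geq1$, $\xi\in C_c^\infty((0,1)\times\T\times\R)$ and $w=\chi_R\,\xi$. Then
\begin{align}\label{eq:stab}
-\int p_x\,\partial_x(w^2)\,dt\,dx\,dc\leq19\int|Dw|^2\,dt\,dx\,dc,
\end{align}
and both integrals converge absolutely.
\end{theorem}

Minimality formally gives $\int p_{xx}w^2f\leq\int|Dw|^2f$, but $f$ may be supported on a few velocities. The point of \eqref{eq:stab} is that $f$ is replaced by the Lebesgue measure. The reason can be seen when $p$ is smooth. By incompressibility, the function $G=\int f(dv)/(v-c)$ satisfies $DG=0$ outside the support of $f$. It is also increasing in $c$ there. Its level sets are thus invariant graphs, so trajectories which carry no fluid have no conjugate points either. Our proof replaces this picture with an identity at complex values of $c$, whose coercive term absorbs the error in the second variation inequality.

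The function $G$ is the generating function of Benney's moment equations \cite{Ben73,Gib81}. Integrating a second variation against the Liouville measure goes back to Hopf \cite{Hop48}, see \cite{BP95} for Newton's equation. Compensation identities with a coercive term were used to prove Besov estimates for conservation laws in \cite{GP13}. Lemma~\ref{l:newton} combines the space-time translations of \cite{Bre99,AF08} with a commutator estimate in the style of \cite{CET94}. The passage from \eqref{eq:stab} to \eqref{eq:besov} uses the frequency splitting of velocity averaging lemmas \cite{DL89}.

\section{Proof of Theorem~\ref{t:stab}}

Throughout, $\eta$ is a minimizer and $\zeta\in C_c^\infty((0,1);[0,1])$. The constants in $\lesssim$ do not depend on $\gamma$. They may depend on $I$, on $\zeta$, and on the exponents that appear. We use three known facts.
\begin{itemize}
\item[(F1)] The minimal action is bounded independently of $\gamma$ \cite{Bre89}, and $\int_\T\theta(t,x)\,dx=2\A(\eta)$ for a.e.\ $t$ \cite[\S3]{AF09}.
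\item[(F2)] Let $\eta'$ be a law on paths with endpoint law $\gamma$. Assume that its time marginals have a bounded density $\rho(t,x)$, equal to $1$ for $t$ near $0$ and $1$. Then $\A(\eta')\geq\A(\eta)+\iint p\,(\rho-1)$ \cite[Theorem~6.4]{AF09}.
\item[(F3)] A narrowly continuous curve of probability measures which solves a continuity equation, with a square integrable velocity field, is the family of time marginals of a law on integral curves of that field \cite[Theorem~8.2.1]{AGS}.
\end{itemize}
Incompressibility gives $\partial_x\overline v=0$, and \eqref{eq:pressure} reads $p_x=-\partial_t\overline v-\partial_x\theta$. Integrating over $\T$ shows that $\overline v$ is constant. We may therefore take
\begin{align*}
p=-\theta.
\end{align*}

\subsection{A kinetic formulation}

\begin{lemma}\label{l:newton}
For every $I\subset\subset(0,1)$ we have $p_x\in L^1(I\times\T)$ and
\begin{align}\label{eq:basic}
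\int_I\int_\T\frac{p_x^2}{1+\theta}\leq\int_I\int_\T p_x^2\,U_1\lesssim1,
\qquad\int_I\sup_x\theta^2\,dt\lesssim1.
\end{align}
Almost every path belongs to $W^{2,1}_\loc(0,1)$, solves $\ddot\omega_t=-p_x(t,\omega_t)$, and satisfies
\begin{align}\label{eq:pathwise}
\int_0^1\Big(\frac12|\dot\omega+\dot\sigma|^2-\frac12|\dot\omega|^2+\theta(t,\omega+\sigma)-\theta(t,\omega)\Big)dt\geq0
\end{align}
for all $\sigma\in H^1(0,1)$ equal to $0$ near $t=0$ and to an integer near $t=1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:newton}]
\emph{Step 1.} Take $\zeta=1$ near $\overline I$ and $h>0$ small. Let $(\tau,y)$ be uniformly distributed in $[-h,h]^2$ and independent of $\omega$, and set
\begin{align*}
Y_t=\omega_{t+\tau\zeta(t)}+y\,\zeta(t).
\end{align*}
The law of $Y$ satisfies \eqref{eq:constraints}. Since $\tau$ and $y$ are centered, (F1) gives $\E\int\dot Y^2\leq2\A(\eta)+Ch^2$.

Let $a=(\omega_0,\omega_1)$ and $b(t,Y_t,a)=\E[\dot Y_t\,|\,Y_t,a]$. The law of $(Y_t,a)$ solves the continuity equation with velocity $(b,0,0)$. By (F3) we obtain a competitor satisfying \eqref{eq:constraints}, with action $\frac12\E\int b^2$. Minimality implies
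\begin{align*}
\E\int_0^1|\dot Y_t-b(t,Y_t,a)|^2\,dt=\E\int_0^1\dot Y^2-\E\int_0^1b^2\lesssim h^2.
\end{align*}
With the notation
\begin{align*}
\langle F\rangle(t,x)=\frac1{4h^2}\,\E\int_{t-h}^{t+h}\mathbf 1_{\dist(x,\omega_s)<h}\,F\,ds,
\end{align*}
this shows that $g_h=h^{-1}\langle|\dot\omega_s-b(t,x,a)|^2\rangle^{1/2}$ is bounded in $L^2(I\times\T)$. Let $g$ be a weak limit point as $h\to0$.

\emph{Step 2.} For $\Phi(v)=v$ or $\Phi(v)=\arctan v$, let $S_\Phi=\partial_t\overline\Phi+\partial_x\overline{v\Phi}$. Let $\varrho_h$ be a standard mollifier supported in $(-h,h)^2$. Then
\begin{align*}
S_\Phi*\varrho_h(t,x)=\E\int\big(\Phi(\dot\omega_s)-\Phi(b(t,x,a))\big)\,(\partial_t\varrho_h+\dot\omega_s\partial_x\varrho_h)(t-s,x-\omega_s)\,ds.
\end{align*}
Indeed, the last factor is a total derivative in $s$, so the term $\Phi(b)$ contributes nothing. Hence
\begin{align*}
|S_\Phi*\varrho_h|\lesssim h^{-1}\big\langle|\Phi(\dot\omega_s)-\Phi(b)|\,(1+|\dot\omega_s|)\big\rangle.
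\end{align*}
For $\Phi(v)=v$ the right-hand side is $\lesssim g_h\langle1+\dot\omega_s^2\rangle^{1/2}$, and the second factor converges to $\sqrt{1+\theta}$ in $L^2$. Therefore $|p_x|\lesssim g\sqrt{1+\theta}$. In particular $p_x\in L^1(I\times\T)$, the function $\theta(t,\cdot)$ is continuous for a.e.\ $t$, and $\sup_x\theta\lesssim1+\|g(t)\|_{L^2}$ by (F1).

For $\Phi=\arctan$, distinguishing whether $|v-b|\leq(1+|v|)/2$ or not, we have
\begin{align*}
|\Phi(v)-\Phi(b)|(1+|v|)\lesssim\frac{|v-b|}{\sqrt{1+v^2}}+|v-b|^2.
\end{align*}
The last term contributes $hg_h^2$, which tends to $0$ in $L^1$. Thus $|S_{\arctan}|\lesssim g\sqrt{U_1}$.

\emph{Step 3.} Apply (F2) to the law of $\omega+\mathbf 1_A(\omega)\sigma$, where $A$ is any Borel set of paths. This gives \eqref{eq:pathwise} almost surely for each fixed $\sigma$. It then holds almost surely for all $\sigma$, by density and dominated convergence.

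Next take $\sigma\in C_c^\infty(0,1)$, replace it by $\varepsilon\sigma$, and let $\varepsilon\to0^\pm$. Since $p_x\in L^1_\loc$ we find
\begin{align*}
\E\Big[\mathbf 1_A\int\big(\dot\omega\,\dot\sigma-p_x(t,\omega)\sigma\big)\,dt\Big]=0,
\end{align*}
which is Newton's equation. It implies $S_{\arctan}=-p_xU_1$, so $p_x^2U_1\lesssim g^2$. Finally, $U_1\geq(1+\theta)^{-1}$ by Jensen's inequality.
\end{proof}

Newton's equation gives the kinetic formulation
\begin{align}\label{eq:kin}
\partial_t\overline\varphi+\partial_x\overline{v\varphi}=-p_x\,\overline{\varphi'}
\qquad\text{in }\mathcal D'((0,1)\times\T),
\end{align}
for every $C^1$ function $\varphi$ such that $\varphi$ and $\varphi'$ are bounded.

\subsection{The Stieltjes transform}

For $z=c+iy$ with $y>0$, we set
\begin{align*}
G(t,x,z)=\int\frac{f(t,x,dv)}{v-z}=r+iu,\qquad u=\int\frac{y\,f(dv)}{(v-c)^2+y^2}>0.
\end{align*}
Choose $\varphi(v)=1/(v-z)$ in \eqref{eq:kin}. Since $f(t,x,\cdot)$ has mass one, we obtain
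\begin{align}\label{eq:G}
G_t+zG_x=p_x\,\partial_zG,
\qquad\text{that is,}\qquad Dr=y\,u_x,\quad Du=-y\,r_x.
\end{align}
We have $|\partial_zG|\leq u/y$, and $u$ is comparable to $U_1\leq1$, locally uniformly in $z$. So the right-hand side of the first equation is in $L^2_\loc$ by \eqref{eq:basic}. The operator $\partial_t+z\partial_x$ is elliptic. Hence $G(\cdot,z)\in H^1_\loc((0,1)\times\T)$, locally uniformly in $z$, and the same holds for its $z$-derivatives.

\begin{lemma}\label{l:cutoff}
For $R\geq1$ we have $\chi_R=1$ on $\{\theta\leq R^2/6\}$, and
\begin{align}\label{eq:cutoff}
\|\zeta\,\partial_t\chi_R\|_{L^2}+R\,\|\zeta\,\partial_x\chi_R\|_{L^2}\lesssim1,
\qquad\|\zeta\,\mathbf 1_{\chi_R\neq0}\,p_x\|_{L^2}\lesssim R.
\end{align}
Moreover, there is a function $\kappa\geq1$ such that $\kappa\in L^2_\loc((0,1);H^1(\T))$, $p_x/\kappa\in L^2_\loc$, and $\kappa\leq2R$ on $\{\chi_R\neq0\}$ for every $R\geq1$.
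\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:cutoff}]
For $K\geq1$, the function $U_K$ is nondecreasing in $K$ and satisfies
\begin{align}\label{eq:U}
1-U_K\leq\theta/K^2,\qquad U_K\leq K^2U_1.
\end{align}
Together with \eqref{eq:basic}, this proves the first claim and the last bound in \eqref{eq:cutoff}.

Write $H=KG(iK)=V+iU_K$. Then $|H|\leq1$, and $H_t+iKH_x=S$ with $|S|\leq|p_x|U_K/K$. It follows that
\begin{align*}
\partial_tU_K\,V_x-\partial_xU_K\,V_t=-K|H_x|^2+V_x\im S-\partial_xU_K\re S.
\end{align*}
Multiply by $\zeta^2\psi(U_K)$, where $\psi\geq0$ is continuous, and integrate. The left-hand side is $\zeta^2$ times a Jacobian, and its integral equals $\iint(\zeta^2)'\psi(U_K)\,V\,\partial_xU_K$. Young's inequality then gives
\begin{align}\label{eq:cacc}
K^2\iint\zeta^2\psi(U_K)|H_x|^2\lesssim\iint\psi(U_K)\Big(\zeta^2\frac{p_x^2U_K^2}{K^2}+(\zeta')^2\Big).
\end{align}
Taking $\psi=1$, and using \eqref{eq:U}, \eqref{eq:basic} and $H_t=S-iKH_x$, we obtain \eqref{eq:cutoff}.

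Now let $K$ range over $1,2,4,\ldots$, and take $\psi$ with $\mathbf 1_{[1/3,2/3]}\leq\psi\leq\mathbf 1_{[1/4,3/4]}$. By \eqref{eq:U}, $\psi(U_K)\neq0$ forces $(4U_1)^{-1}\leq K^2\leq4\theta$. Hence
\begin{align*}
\sum_K\psi(U_K)K^{-2}\lesssim U_1,\qquad\sum_K\psi(U_K)\lesssim1+\theta,
\end{align*}
and the right-hand sides of \eqref{eq:cacc} are summable over $K$. Let $\lambda$ be equal to $1$ on $[0,1/3]$, to $0$ on $[2/3,1]$, and affine in between. Define
\begin{align*}
\kappa=\max\Big\{1,\ \max_K2K\lambda(U_K)\Big\}.
\end{align*}
Then $\kappa\lesssim1+\sqrt\theta$, and the summability just proved gives $\kappa_x\in L^2_\loc$. If $K$ is the first dyadic number with $U_K>1/3$, then $\kappa\geq K$, so $\kappa^{-2}\leq3U_1$. Thus $p_x/\kappa\in L^2_\loc$. Finally, where $\chi_R\neq0$ we have $\lambda(U_K)=0$ for all $K\geq R$, so $\kappa\leq2R$.
\end{proof}

\subsection{A second variation inequality}

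In the next lemma we may enlarge the probability space by variables independent of $\omega$. The precise constant will matter.

\begin{lemma}\label{l:second}
Let $X_t$ be a bounded process with absolutely continuous paths, vanishing outside a fixed compact subset of $(0,1)$. Assume that $N(t,x)=\E[X_t^2\,|\,\omega_t=x]$ belongs to $L^2((0,1);H^1(\T))$ and vanishes where $\chi_R=0$, for some $R$. Then
\begin{align}\label{eq:second}
-\iint p_xN_x\leq\frac43\,\E\int_0^1\dot X_t^2\,dt.
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:second}]
By homogeneity we may assume $|X|\leq1$. Take a uniform variable $\Upsilon\in(0,1)$ and a symmetric random sign, both independent of everything else, and set
\begin{align*}
Z_t=\pm\big((X_t^2/\Upsilon)^{1/3}-1\big)_+.
\end{align*}
Given $\omega$ and $X$, the law of $Z_t$ is $(1-X_t^2)\delta_0+X_t^2\,m(y)\,dy$, where
\begin{align*}
m(y)=\tfrac32(1+|y|)^{-4},\qquad\int y^2m(y)\,dy=1.
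\end{align*}
Moreover,
\begin{align*}
\E\,\dot Z_t^2\leq\frac49\,\E\Big[\dot X_t^2\,|X_t|^{-2/3}\int_0^{X_t^2}\upsilon^{-2/3}\,d\upsilon\Big]\leq\frac43\,\E\,\dot X_t^2.
\end{align*}
The process $\omega+hZ$ has the bounded density $1-N+\int m(y)N(t,x-hy)\,dy$. Write $\delta_\ell F(t,x)=F(t,x+\ell)-F(t,x)$. Since the sign is symmetric, (F2) gives
\begin{align}\label{eq:second_h}
-\frac12\int m(y)\iint\delta_{hy}p\;\delta_{hy}N\,dx\,dt\,dy\leq\frac23h^2\,\E\int_0^1\dot X^2\,dt.
\end{align}

It remains to let $h\to0$, although $p_x$ need not be in $L^2$. Denote by $[F]_\ell$ the average of $|F|$ between $x$ and $x+\ell$. If $\delta_\ell N\neq0$, then $\kappa\leq2R$ at one of these two points, so $\kappa\leq2R+|\ell|\,[\kappa_x]_\ell$ between them. Since $|\delta_\ell N|\leq\min(1,|\ell|\,[N_x]_\ell)$, we deduce
\begin{align*}
\ell^{-2}|\delta_\ell p\;\delta_\ell N|\leq[p_x/\kappa]_\ell\,\big(2R\,[N_x]_\ell+[\kappa_x]_\ell\big).
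\end{align*}
By Lemma~\ref{l:cutoff}, on the relevant time interval the right-hand side is bounded in $L^1$ and converges in $L^1$ as $\ell\to0$. Therefore $\ell^{-2}\iint\delta_\ell p\,\delta_\ell N$ is bounded and tends to $\iint p_xN_x$. Dividing \eqref{eq:second_h} by $h^2$ gives \eqref{eq:second} in the limit.
\end{proof}

\subsection{A compensation identity}

Fix $w=\chi_R\xi$ as in Theorem~\ref{t:stab}, and fix $y>0$. In the rest of this section, $\int$ denotes integration with respect to $dt\,dx\,dc$. On $\{w\neq0\}$ the function $u$ is bounded below, since $U_1\geq2/(3R^2)$ there, and $p_x$ is square integrable by \eqref{eq:cutoff}. Hence $wu^{-1/2}$ and $w^2/u$ are bounded $H^1$ functions with compact support, and all the products below are integrable. We set
\begin{align*}
\alpha=\frac{y\,G_x}{u},\qquad e=\big(|Dw|^2+y^2w_x^2\big)^{1/2}.
\end{align*}

\begin{lemma}\label{l:comp}
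We have
\begin{align}\label{eq:comp}
\int p_x\,\partial_x\Big(w^2\,\frac{y\,u_y}{u}\Big)=\int w^2|\alpha|^2+2\int w\,\big(Dw\re\alpha-y\,w_x\im\alpha\big).
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:comp}]
Let $\Lambda=w^2/u$. The Jacobian $\Lambda_tr_x-\Lambda_xr_t$ has zero integral. Integrating by parts in $c$ and using the Cauchy--Riemann equation $r_c=u_y$, we find
\begin{align*}
\int\big(D\Lambda\,r_x-\Lambda_x\,Dr\big)=\int p_x\,(\Lambda_xr_c-\Lambda_cr_x)=\int p_x\,\partial_x(\Lambda u_y).
\end{align*}
On the other hand, \eqref{eq:G} gives
\begin{align*}
D\Lambda\,r_x-\Lambda_x\,Dr=\frac{2w}{u}\big(Dw\,r_x-y\,w_xu_x\big)+\frac{y\,w^2}{u^2}\big(r_x^2+u_x^2\big).
\end{align*}
Multiplying by $y$ yields \eqref{eq:comp}.
\end{proof}

\subsection{Estimate for the complementary term}

Identity \eqref{eq:comp} treats the fraction $yu_y/u$ of the weight $w^2$. The remaining fraction is carried by the fluid, because
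\begin{align}\label{eq:kernel}
u-y\,u_y=\int j(v-c)\,f(dv),\qquad j(s)=\frac{2y^3}{(s^2+y^2)^2},\qquad\int_\R j=\pi.
\end{align}

\begin{lemma}\label{l:real}
We have
\begin{align}\label{eq:real}
-\int p_x\,\partial_x\Big(w^2\,\frac{u-y\,u_y}{u}\Big)\leq\frac83\int\Big(e+\frac12|w\alpha|\Big)^2.
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:real}]
Let $s$ be a random variable with density $j/\pi$, independent of $\omega$, and set
\begin{align*}
X_t=(wu^{-1/2})(t,\omega_t,\dot\omega_t-s).
\end{align*}
By \eqref{eq:kernel}, the law of $(\omega_t,\dot\omega_t-s)$ has the bounded density $(u-yu_y)/\pi$. In particular,
\begin{align*}
N(t,x)=\frac1\pi\int_\R w^2\,\frac{u-y\,u_y}{u}\,dc,
\end{align*}
which satisfies the assumptions of Lemma~\ref{l:second}.

The bound on the density also justifies the chain rule along $(t,\omega_t,\dot\omega_t-s)$. Indeed, if we mollify $wu^{-1/2}$, each term in the time derivative converges in $L^1$, because the derivatives in $t$ and $x$ are in $L^2$, the derivative in $c$ is bounded, $\dot\omega\in L^2$ and $\ddot\omega\in L^1_\loc$. So $X$ has an absolutely continuous version. By Newton's equation and \eqref{eq:G},
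\begin{align*}
\dot X=(D+s\,\partial_x)(wu^{-1/2})=u^{-1/2}\Big(Dw+s\,w_x+\frac{w}{2u}(y\,r_x-s\,u_x)\Big).
\end{align*}
The Cauchy--Schwarz inequality gives
\begin{align*}
\dot X^2\leq\frac{s^2+y^2}{y^2\,u}\Big(e+\frac12|w\alpha|\Big)^2.
\end{align*}
Since $\int j(v-c)\big((v-c)^2+y^2\big)f(dv)=2y^2u$, we obtain
\begin{align*}
\pi\,\E\int_0^1\dot X^2\,dt\leq2\int\Big(e+\frac12|w\alpha|\Big)^2,
\end{align*}
and \eqref{eq:real} follows from \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
The last integrand in \eqref{eq:comp} is at most $e|w\alpha|$ in absolute value. Subtracting \eqref{eq:comp} from \eqref{eq:real}, we find
\begin{align*}
-\int p_x\,\partial_x(w^2)\leq\int\Big(-\frac13|w\alpha|^2+\frac{14}3\,e\,|w\alpha|+\frac83\,e^2\Big)\leq19\int e^2.
\end{align*}
Letting $y\to0$ gives \eqref{eq:stab}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

\subsection{Velocity moments}

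\begin{lemma}\label{l:moments}
For every $n\geq1$ and $I\subset\subset(0,1)$, we have $\E\int_I|\dot\omega_t|^n\,dt\lesssim1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:moments}]
By (F1) and \eqref{eq:basic}, $\theta$ is bounded in $L^3(I\times\T)$. Assume that it is bounded in $L^q(I\times\T)$ for some $q\geq3$, and set $\mu=2/(2q+1)$.

Let $J\subset I$ be an interval of length $\tau$, and let $v_J$ be the mean of $\dot\omega$ over $J$. Let $T\colon J\to[0,1]$ be the symmetric tent function, and let $\ell=\tau^{1-\mu}/2$. In \eqref{eq:pathwise}, replace $\omega$ on $J$ by its chord plus $y\ell T$, and average over $y\in[-1,1]$. Since $\theta\geq0$, H\"older's inequality gives
\begin{align*}
\int_J|\dot\omega-v_J|^2\,dt
&\lesssim\frac{\ell^2}{\tau}+\int_J(\ell T)^{-1/q}\|\theta(t)\|_{L^q}\,dt\\
&\lesssim\frac{\ell^2}{\tau}+\tau(\ell\tau)^{-1/q}\lesssim\tau^{1-2\mu}.
\end{align*}
For $J=I$ we may use the shortest chord in $\T$ instead, which gives $|v_I|\lesssim1$. Summing along a chain of doubling intervals from $J$ to $I$, we obtain
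\begin{align*}
\int_J\dot\omega^2\,dt\lesssim\tau^{1-2\mu}
\end{align*}
for almost every path and all $J\subset I$.

Consequently, each component of $\{t\in I:|\dot\omega_t|>K/2\}$ has length at most $\tau_K=CK^{-1/\mu}$. Take $K\geq2$ so large that $\tau_K<|I|$. If such a component $J$ contains a time where $|\dot\omega|>K$, then $\operatorname{arcsinh}\dot\omega$ oscillates on $J$ by at least a fixed amount. Hence
\begin{align*}
\int_J\frac{\ddot\omega^2}{1+\dot\omega^2}\,dt\gtrsim\frac1{|J|}\geq\frac{|J|}{\tau_K^2}.
\end{align*}
Summing over these components and using \eqref{eq:basic}, we get
\begin{align*}
\E\,\big|\{t\in I:|\dot\omega_t|>K\}\big|\lesssim\tau_K^2\int_I\int_\T p_x^2U_1\lesssim K^{-(2q+1)}.
\end{align*}
So the moment of order $2q+1/2$ is bounded, and $\theta$ is bounded in $L^{q+1/4}$ by Jensen's inequality. We conclude by iteration.
\end{proof}

Let $M_n=\overline{v^n}$. By Lemma~\ref{l:moments} and \eqref{eq:basic}, the products $p_x\overline{|v|^n}$ are locally integrable. So \eqref{eq:kin} holds for $\varphi(v)=v^n$, and
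\begin{align}\label{eq:moments}
\big\|\partial_t(\zeta^2M_n)+\partial_x(\zeta^2M_{n+1})\big\|_{L^1}\lesssim1.
\end{align}

\subsection{Regularity estimate}

\begin{proof}[Proof of \eqref{eq:besov}]
Take $\zeta=1$ on $I$. We work on $\R\times\T$, with Fourier variables $(\tau,\nu)\in\R\times2\pi\Z$. Let $\Delta_k$ be the Littlewood--Paley multipliers in $x$, with symbols $a(\nu/k)$, where $a$ is even and supported in $\{1/2\leq|\nu|\leq2\}$. It suffices to show that
\begin{align}\label{eq:goal}
\|\Delta_k(\zeta^2p_x)\|_{L^1((0,1)\times\T)}\lesssim k^{-1/9}
\end{align}
for large dyadic $k$. Indeed, \eqref{eq:besov} then follows by summing $\min(1,k|h|)\,k^{-1/9}$ over $k$. We set
\begin{align*}
R=k^{1/9},\qquad\delta=k^{-1/3},\qquad\chi=\chi_R.
\end{align*}
Let $\Pi$ be the multiplier with symbol $a_0(\tau/(Rk))$, where $a_0$ is smooth, even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$.

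\emph{Step 1: high time frequencies.} Let $x_n=\|\Delta_k(1-\Pi)(\zeta^2M_n)\|_{L^1}$. An integrable function $F$ with spectrum in $\{|\tau|\geq Rk\}$ satisfies $\|F\|_{L^1}\lesssim(Rk)^{-1}\|\partial_tF\|_{L^1}$. So \eqref{eq:moments} gives
\begin{align*}
x_n\lesssim R^{-1}x_{n+1}+(Rk)^{-1}.
\end{align*}
Since $x_{12}\lesssim1$ and $R^9=k$, we obtain $x_2\lesssim(Rk)^{-1}$. As $p=-M_2$, this yields
\begin{align}\label{eq:high}
\|\Delta_k(1-\Pi)(\zeta^2p_x)\|_{L^1}\lesssim R^{-1}.
\end{align}

\emph{Step 2: a resonant test function.} Let $g$ be a real function with $|g|\leq1$, supported in $[0,1]\times\T$. Fix $\varrho\in C_c^\infty(-1,1)$ with $\int\varrho=1$. Define the smooth real function $\Gamma(t,x,c)$ by
\begin{align*}
\widehat\Gamma(\tau,\nu,c)=\frac{1}{i\nu}\,a\Big(\frac\nu k\Big)\,a_0\Big(\frac{\tau}{Rk}\Big)\,\frac1\delta\,\varrho\Big(\frac{c+\tau/\nu}{\delta}\Big)\,\widehat g(\tau,\nu).
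\end{align*}
It vanishes for $|c|\geq5R$. Its integral $\Gamma_0=\int\Gamma\,dc$ satisfies $\partial_x\Gamma_0=\Delta_k\Pi g$ and $|\Gamma_0|\lesssim k^{-1}$.

For fixed $c$, consider the symbol in the variables $\big((\tau+c\nu)/(k\delta),\,\nu/k\big)$. It is $(k\delta)^{-1}$ times a smooth function with uniformly bounded support and derivatives. So its kernel has $L^1$ norm $\lesssim(k\delta)^{-1}$. The same applies to its derivative in $c$, with an extra factor $\delta^{-1}$. Using also Plancherel's identity and $|\tau+c\nu|\leq\delta|\nu|$, we find
\begin{align}\label{eq:Gamma}
|\Gamma|\lesssim\frac1{k\delta},\qquad|\partial_c\Gamma|\lesssim\frac1{k\delta^2},\qquad\int|(\partial_t+c\partial_x)\Gamma|^2\,dt\,dx\,dc\lesssim\delta.
\end{align}

\emph{Step 3: low time frequencies.} Fix $\phi\in C_c^\infty(\R)$ with $\phi=1$ on $[-5,5]$, and set $w_0=\zeta\chi\,\phi(c/R)$. By \eqref{eq:cutoff} and \eqref{eq:Gamma},
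\begin{align*}
\int|Dw_0|^2+\Big|\int p_x\,\partial_x(w_0^2)\Big|\lesssim R,
\qquad
\int w_0^2\,|D\Gamma|^2\lesssim\delta+\frac{R^3}{k^2\delta^4}=2\delta.
\end{align*}
Let $L=(R/\delta)^{1/2}=k^{2/9}$. For large $k$ we have $L|\Gamma|\leq1/2$, so Theorem~\ref{t:stab} applies to $w=w_0\sqrt{1\pm L\Gamma}$. Using both signs, we obtain
\begin{align*}
L\,\Big|\iint p_x\,\partial_x(\zeta^2\chi^2\Gamma_0)\Big|\lesssim R+L^2\delta=2R.
\end{align*}
The term where $\partial_x$ falls on $\chi^2$ is $\lesssim\|\Gamma_0\|_{L^\infty}\lesssim k^{-1}$, by \eqref{eq:cutoff}. Since $R/L=k^{-1/9}$, we conclude that
\begin{align*}
\Big|\iint\zeta^2\chi^2p_x\,\Delta_k\Pi g\Big|\lesssim k^{-1/9}.
\end{align*}
Finally, \eqref{eq:basic} and the bound on $\theta$ in $L^3$ give
\begin{align*}
\iint\zeta^2(1-\chi^2)|p_x|\lesssim\Big(\iint_{\{\theta>R^2/6\}}\zeta^2(1+\theta)\Big)^{1/2}\lesssim R^{-2}.
\end{align*}
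Taking the supremum over $g$, we get $\|\Delta_k\Pi(\zeta^2p_x)\|_{L^1((0,1)\times\T)}\lesssim k^{-1/9}$. Together with \eqref{eq:high}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{An example with limited regularity}

The invariant measure below is the analogue, for a general potential, of the one used with a quadratic pressure in \cite{Bre89,BFS09}.

\begin{proof}[Proof of the second point of Theorem~\ref{t:main}]
Let $P_0\in C^\infty(\T)$ satisfy $P_0(x)=x$ on $[-1/4,1/4]$. Fix $\phi\in C_c^\infty(-1/8,1/8)$ with $\int\phi=1$, and set
\begin{align*}
P_1(x)=\phi(x)\sum_{n\geq1}n^{-2}\,2^{-3n/2}\cos(2\pi2^nx).
\end{align*}
As a function on $\R$, it can be written as
\begin{align*}
P_1(x)=\int m(\lambda)e^{i\lambda x}\,d\lambda,\qquad\int(1+|\lambda|)^{3/2}|m(\lambda)|\,d\lambda<\infty.
\end{align*}
Extend $P_1$ periodically and let $p=\varepsilon P_0+\varepsilon^2P_1\in C^1(\T)$, with $\varepsilon>0$ small. The Fourier coefficient of $p$ at frequency $2^n$ is asymptotic to $\frac12\varepsilon^2n^{-2}2^{-3n/2}$. An estimate \eqref{eq:besov} with exponent $s$ would make it $O(2^{-n(1+s)})$, which is false for $s>1/2$. It remains to show that $p$ is a pressure.

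Let $E=\max p+\varepsilon$ and
\begin{align*}
f(x,v)=\frac1\pi\big(2E-2p(x)-v^2\big)^{-1/2}\,\mathbf 1_{v^2<2E-2p(x)}.
\end{align*}
Then $\int f\,dv=1$ for all $x$. As a function of the energy $v^2/2+p$, the density $f$ is a stationary solution of the continuity equation with field $(v,-p'(x))$. By (F3), there is a law $\eta$ on solutions of $\ddot\omega=-p'(\omega)$ such that $(\omega_t,\dot\omega_t)$ has law $f$ for all $t$. It is incompressible, it satisfies \eqref{eq:pressure}, and its speeds are $O(\sqrt\varepsilon)$. Let $\gamma$ be its endpoint law.

The quantity $\E\int p(\omega_t)\,dt$ is the same for all incompressible flows. So $\eta$ is a minimizer provided each of its paths minimizes $\int(\dot\omega^2/2-p(\omega))\,dt$ with fixed endpoints. Consider a competitor $\omega+\sigma$ with $\sigma(0)=0$, $\sigma(1)\in\Z$, and let $\ell=\|\dot\sigma\|_{L^2}\geq\|\sigma\|_{L^\infty}$. If $\ell\geq1/20$, the competitor has larger action when $\varepsilon$ is small. Otherwise $\sigma(1)=0$, and the difference of the actions is
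\begin{align}\label{eq:diff}
\frac{\ell^2}2-\int_0^1\big(p(\omega+\sigma)-p(\omega)-p'(\omega)\sigma\big)\,dt.
\end{align}
The contribution of $\varepsilon P_0$ to the integral is $O(\varepsilon\ell^2)$. That of $\varepsilon^2P_1$ vanishes unless $\omega$ meets $[-1/5,1/5]$. In that case $\omega$ stays in $[-1/4,1/4]$, so $\ddot\omega\leq-\varepsilon/2$, and van der Corput's lemma gives
\begin{align*}
\Big|\int_0^te^{i\lambda\omega_s}\,ds\Big|\lesssim(\varepsilon|\lambda|)^{-1/2}\qquad\forall t\in[0,1].
\end{align*}
The function $F=e^{i\lambda\sigma}-1-i\lambda\sigma$ vanishes at both endpoints and satisfies $\int|\dot F|\leq\lambda^2\ell^2$. Integrating by parts, we find
\begin{align*}
\Big|\int_0^1e^{i\lambda\omega}F\,dt\Big|\lesssim\varepsilon^{-1/2}|\lambda|^{3/2}\ell^2.
\end{align*}
Integrating against $\varepsilon^2|m(\lambda)|\,d\lambda$ shows that the contribution of $\varepsilon^2P_1$ is $O(\varepsilon^{3/2}\ell^2)$. Hence \eqref{eq:diff} is nonnegative for small $\varepsilon$.
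\end{proof}

\end{document}
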